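\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\m}{\mathfrak m}
\newcommand{\fb}{\mathfrak b}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\sur}{\twoheadrightarrow}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\cdh}{\mathrm{cdh}}

\title[On a question of Nori]{On a question of Nori:\\ singularities, transcendence, and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Efficient generation of ideals, Euler class groups, Du Bois complex}

\begin{document}
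\begin{abstract}
Nori's question on homotopy of sections has a positive answer over smooth affine algebras and a negative answer over a certain singular complex threefold. We determine all affine algebras $R$ of characteristic zero for which the answer is positive. In rank $n\ge3$, with $2n\ge\dim R+3$, the necessary and sufficient condition is $H^{n-1}_{\cdh}(R,\Omega^{n-1}_{/\Q})=0$. It follows that over a number field, or over $\overline{\Q}$, no hypothesis on the singularities is needed. Over a field of transcendence degree $e$ the same holds when $2n\ge\dim R+e+3$, and this bound is sharp. We give applications to complete intersections on cones, to Euler class groups, and to the splitting of projective modules.
\end{abstract}
\maketitle

\section{Introduction}

Let $R$ be an affine algebra of dimension $d$ over a field $k$, and let $P$ be a projective $R$-module of rank $n$. A surjection $P\sur I_0$ presents $V(I_0)$ as the zero scheme of a section of a vector bundle. Nori asked whether such a section can follow its zero scheme along a homotopy \cite[Appendix]{Ma}. The algebraic form of his question is the following.

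\begin{question}\label{nori}
Let $2n\ge d+3$ and let $I\subset R[T]$ be an ideal of height $n$. Does every surjection $P[T]\sur I/I^2T$ lift to a surjection $P[T]\sur I$?
\end{question}

We say that $R$ has the \emph{lifting property in rank $n$} if the answer is yes for all $I$ and $P$.

Mandal \cite{Ma} settled the case where $I$ contains a monic polynomial. Smooth algebras over infinite perfect fields have the lifting property, by work of Mandal--Varma \cite{MV}, Bhatwadekar--Sridharan \cite{BS98} and Bhatwadekar--Keshari \cite{BK}. An example of Bhatwadekar, Mohan Kumar and Srinivas \cite[Example 6.4]{BS98} shows that it fails for a normal complex threefold with one singular point. Banerjee and Das \cite[Section 4]{BD} asked for the precise obstruction in the singular case. They proved that a lift exists when $V(I\cap R)$ avoids the singular locus. Further sufficient conditions concern certain graded rings \cite{Ba} and conductors of large height \cite{Je}.

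Our main theorem is a necessary and sufficient condition on $R$. Write $H^q_{\cdh}(R,\Omega^p_{/\Q})$ for the cohomology of absolute K\"ahler $p$-forms in the cdh topology. It can be computed on a simplicial resolution of singularities of $\Spec R$.

\begin{theorem}\label{main}
Let $R$ be an affine algebra of dimension $d$ over a field of characteristic zero. Let $n\ge3$ and $2n\ge d+3$. Then $R$ has the lifting property in rank $n$ if and only if
\[H^{n-1}_{\cdh}(R,\Omega^{n-1}_{/\Q})=0.\]
\end{theorem}

Nori's inequality says that $(n-1)+(n-1)>d$. This is exactly the range of the Steenbrink vanishing theorem for forms relative to $k$. Therefore only the differentials of the ground field can obstruct a lift.

\begin{theorem}\label{trdeg}
Let $k$ have transcendence degree $e\le\infty$ over $\Q$, and let $n\ge3$.
\begin{enumerate}
\item If $2n\ge d+e+3$, every affine $k$-algebra of dimension $d$ has the lifting property in rank $n$. In particular, Question \ref{nori} has an affirmative answer for every affine algebra over a number field or over $\overline{\Q}$.
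\item If $n\le d$ and $d+3\le 2n\le d+e+2$, the property fails for some normal affine $k$-domain of dimension $d$ with an isolated singularity.
\end{enumerate}
\end{theorem}

In (1) the ring need not be normal, reduced or equidimensional. As an illustration, $k[x,y,z,w]/(x^5+y^5+z^5+w^5)$ has the lifting property in rank three if and only if $k$ is algebraic over $\Q$. Over large fields, mild singularities still do no harm.

\begin{theorem}\label{dubois}
Let $k$ be any field of characteristic zero and let $R$ be an affine $k$-algebra of dimension $d\ge3$. If $R$ has Du Bois singularities, for example rational or log canonical ones, it has the lifting property in rank $d$. If $R$ has quotient or toric singularities, it has the lifting property in every rank $n$ with $2n\ge d+3$.
\end{theorem}

The proof runs as follows. In Sections 3--5 we replace $I$ by an ideal whose zero scheme is a graph over a locally closed subscheme of $\Spec R$. Such ideals are governed by a $\Q$-vector space of truncated power series. This gives a local-global principle, and it lets us divide a lifting problem by any integer. In Section 6 we use motivic homotopy theory on a smooth universal variety to solve a fixed multiple of the problem. In Section 7 we combine these steps with the computation of $NK_0$ by Corti\~nas, Haesemeyer, Walker and Weibel \cite{CHWW}. Section 8 contains applications, such as the following.

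\begin{theorem}\label{cones}
Let $R=\bigoplus_{i\ge0}R_i$ be a graded affine algebra of dimension $d$, where $R_0$ is a field algebraic over $\Q$. Let $I\subset R$ be any ideal of height $n\ge3$, with $2n\ge d+3$. Then every set of $n$ generators of $I/I^2$ lifts to a set of generators of $I$.
\end{theorem}

The contrast between $\overline{\Q}$ and $\mathbb C$ was known for zero cycles on cones, through work of Krishna--Srinivas \cite{KS} and Krishna \cite{Kr}. We prove nothing in positive characteristic, and nothing outside Nori's range $2n\ge d+3$.

\section{Preliminaries}

All rings are commutative Noetherian $\Q$-algebras, and an integer $n\ge3$ is fixed. The unit ideal has infinite height. We write $(\phi)$ for the image of a linear form $\phi$.

\begin{definition}
A \emph{frame} of an ideal $I\subset A$ is a surjection $\omega:P\sur I/I^2$ with $P$ finitely generated projective. A \emph{representative} of $\omega$ is a map $P\to I$ inducing it. A \emph{lift} is a surjective representative. Unless stated otherwise, $P$ has rank $n$.
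\end{definition}

We use the theorem of Eisenbud--Evans in the form \cite[Corollary 2.13]{BS00}.

\begin{lemma}\label{EE}
Let $P$ be projective of rank $r$, $\phi\in P^*$ and $e\in A$. There is $\lambda\in P^*$ such that every prime containing $(\phi+e\lambda)$ but not $e$ has height at least $r$.
\end{lemma}

If $\phi$ represents a frame of $I$, Nakayama's lemma gives a unique ideal $I'$ with $(\phi)=I\cap I'$ and $I+I'=A$. We call it the \emph{residual}. It is framed by $\phi$, and its formation commutes with extension of scalars.

\begin{lemma}\label{res}
Let $\phi$ represent a frame of $I$, with residual $I'$.
\begin{enumerate}
\item Let $\fb\subset I^2$ be comaximal with $I'$, and let $c\in A$. After changing $\phi$ modulo $c\fb$, the residual is still comaximal with $\fb$, and it has height at least $n$ in $A_c$.
\item If $A=R[T]$ and $(\phi(0))=I(0)$, then $I'+(T)=A$ and $\phi$ maps onto $I/I^2T$.
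\end{enumerate}
\end{lemma}
\begin{proof}
For (1), choose $e\in\fb$ with $e\equiv1$ modulo $I'$, and apply Lemma \ref{EE} to $ce$. The equality $(\phi)+(e)=I$ persists, so the new residual is comaximal with $e$. For (2), the ideal $I'(0)$ contains $I(0)$ and is comaximal with it. Hence $I'+I^2T=A$.
\end{proof}

The map $I^2\to I(0)^2$ is onto. So by (2), a frame of $I\subset R[T]$ together with a lift of it at $T=0$ gives a surjection as in Question \ref{nori}.

Let $P=P'\oplus A$, with projection $\pi:P\to A$. An \emph{elementary} automorphism is a product of maps $(p,a)\mapsto(p+aq,a)$ and $(p,a)\mapsto(p,a+\lambda(p))$. An elementary automorphism modulo an ideal $I$ lifts to $A$, and the lift can be taken to be the identity modulo any ideal comaximal with $I$. In particular, changing a frame by an elementary automorphism does not affect the existence of a lift. Elementary automorphisms act transitively on the surjections $P\sur A$ in the following two cases, where $\mathcal J$ denotes the Jacobson radical:
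\begin{itemize}
\item $\rk P'>\dim A/\mathcal J(A)$ (Bass \cite[Chapter IV]{Bass});
\item $A=R[T]$ and $\rk P'>\max(1,\dim R)$ (Lindel \cite[Theorem 2.6]{Li}).
\end{itemize}

The next two lemmas are variants of facts in \cite{BS00}.

\begin{lemma}\label{sq}
Let $P=P''\oplus A^2$, and let $w$ be a unit modulo $I$. If a frame of $I$ lifts, so does the frame obtained by multiplying its last coordinate by $w^2$.
\end{lemma}
\begin{proof}
Let $(h'',h_1,h_2)$ be a lift. Choose $z=ah_1+bh_2$ with $(h'',w,z)=A$. Put $g_1=wh_1+bz^2$, $g_2=wh_2-az^2$ and $I_1=(h'',g_1,g_2)$. Then $z^3=h_2g_1-h_1g_2\in I_1$, so $w$ is a unit modulo $I_1$. Thus $I\subset I_1+zI$, and hence $I=I_1$. The frame of $(h'',g_1,g_2)$ is $(h'',wh_1,wh_2)$. Finally, $\mathrm{diag}(w^{-1},w)$ is elementary over $A/I$.
\end{proof}

\begin{lemma}\label{patch}
Let $s\in A$, and let $\cK\subset A[X]$ be an ideal with $\cK_s=\cK(0)_s[X]$ and $\cK_{s(1+s)}=(1)$. Let $\gamma:P\sur\cK(0)$ and $\theta:P_{1+s}[X]\sur\cK_{1+s}$ satisfy $\theta(0)=\gamma$. Suppose that $\ker\theta_s$ is extended from $A_{s(1+s)}$. Then there is a surjection $P[X]\sur\cK$ which equals $\gamma$ at $X=0$ and, over $A_{1+s}$, is congruent to $\theta$ modulo $sX\cK$.
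\end{lemma}
\begin{proof}
Since the kernel is extended, there is an automorphism $\sigma$ of $P_{s(1+s)}[X]$ with $\sigma(0)=1$ and $\theta\sigma=\gamma$. Quillen's splitting lemma \cite{Qu} gives $\sigma=\sigma_1\sigma_2$. Here $\sigma_1$ is defined over $A_{1+s}[X]$ and is the identity modulo $sX$, while $\sigma_2$ is defined over $A_s[X]$ and is the identity modulo $X$. Glue $\theta\sigma_1$ to $\gamma\sigma_2^{-1}$.
\end{proof}

\section{Reduction I: Subtraction and monic inversion}

The ring $R[T]$ may have dimension $2n-2$, one more than the usual subtraction principle allows. We therefore adapt the argument of Mandal and Mandal--Sridharan \cite{Ma,MS}; compare \cite{BK}.

\begin{lemma}\label{core}
Let $P=P'\oplus A$. Let $\alpha=(\alpha',a):P\sur I_1$ and $\gamma:P\sur I_1\cap I_2$ be congruent modulo $I_1^2$. Put $N=(\alpha')$ and assume $N+I_2=A$. Assume also that $A/N$ is semilocal, or that $A/(N,t)$ and $(A/N)_t$ have dimension at most $n-2$ for some $t\in A$. Then there is a surjection $P\sur I_2$ congruent to $\gamma$ modulo $1-a$.
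\end{lemma}
\begin{proof}
Let $\cI=(N,X+a)\subset A[X]$. Choose a representative $\Theta=(\Theta',g)$ of its frame $(\alpha',X+a)$ with $\Theta(0)=\gamma$. Adding $X^j(X+a)^2$ to $g$, we may assume that $g$ is monic. The residual $\cI'$ satisfies $\cI'(0)=I_2$. So there is $e\in\cI^2X$ with $e\equiv1$ modulo $\cI'+N[X]$.

The ring $D=A[X]/(N,g)$ is finite over $A/N$. We can choose $\lambda$ so that every maximal ideal of $D$ containing $(\Theta'+e\lambda)$ contains $e$. In the semilocal case this follows from the Chinese remainder theorem. In the other case apply Lemma \ref{EE} first in $D/tD$, and then in $D_t$ with a perturbation divisible by $et$.

Replace $\Theta'$ by $\Theta'+e\lambda$. The new residual is comaximal with $N$ and contains the monic polynomial $g$. Hence it contains $1+s$ for some $s\in N$, and $1+s\in I_2$. Over $A_{s(1+s)}[X]$, the kernel of $\Theta$ becomes isomorphic to $P'[X]$ after inverting $g$. It is therefore extended, by the theorems of Horrocks and Quillen. Apply Lemma \ref{patch} to $\cK=\cI\cdot I_2[X]$ and put $X=1-a$.
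\end{proof}

Call a ring $S$ \emph{admissible} if $\dim S\le 2n-3$ and $\dim S/\mathcal J(S)\le n-2$. By Serre's theorem, a projective $S$-module of rank $n$ then has a free summand of rank two.

\begin{proposition}[Subtraction principle]\label{sub}
Suppose that $\dim A\le2n-3$, or that $A=S[T]$ with $S$ admissible. Let $P=P''\oplus A^2$. Let $I_1,I_2$ be comaximal ideals with $\dim A/I_i\le n-2$. Let $\gamma:P\sur I_1\cap I_2$, and suppose that the frame it induces on $I_1$ lifts. Then the frame it induces on $I_2$ lifts.

Suppose moreover that $A=S[T]$, that $J\subset I_2\cap S$ is an ideal with $\dim S/J\le n-2$, and that $I_1+JTA=A$. Then the lift can be chosen congruent to $\gamma$ modulo $J^2T$.
\end{proposition}
\begin{proof}
There is $t\in A$ such that $A/tA$ and $A_t$ have dimension at most $2n-3$. In the first case take $t=0$. In the second, take $t\in\mathcal J(S)$ outside the primes $\mathfrak p$ with $\dim S/\mathfrak p=2n-3$.

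Let $\alpha$ be a lift of the frame of $I_1$. Put $\fb=I_2^2$ for the first assertion and $\fb=J^2TA$ for the second. After applying one automorphism to both $\alpha$ and $\gamma$, we have $\alpha\equiv\pi$ modulo $\fb$. For $\fb=I_2^2$ this is Bass's theorem. For $\fb=J^2TA$, first make $\alpha(0)=\pi$ by Bass's theorem. Lindel's theorem gives an elementary $\epsilon$ with $\alpha\epsilon\equiv\pi$ modulo $J^2$, and we apply $\epsilon\,\epsilon(0)^{-1}$.

A further automorphism gives $\alpha=(\alpha',a)\equiv(0,1,1)$ modulo $\fb$. Choose $b\in\fb$ with $b\equiv1$ modulo $(\alpha')$. Apply Lemma \ref{EE} modulo $t$ with the element $ab$, and then with the element $abt$. This changes $\alpha$ by an elementary automorphism, which we also apply to $\gamma$. Now $N=(\alpha')$ is comaximal with $b$. In each of $A/tA$ and $A_t$, a minimal prime of $N$ either contains $I_1$ or has height at least $n-1$. So Lemma \ref{core} applies, and $1-a\in\fb$.
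\end{proof}

\begin{proposition}\label{monic}
Let $(S,\m)$ be local, and let $L\subset S[T]$ be comaximal with $\m[T]$. If a frame $\omega$ of $L$ lifts after inverting a monic polynomial $g$, then it lifts.
\end{proposition}
\begin{proof}
By Nakayama's lemma, every monic polynomial is a unit modulo $L$. Clearing denominators gives a representative $\gamma$ of $g^{2j}\omega$ whose residual $I_1$ contains a power of $g$. Let $\alpha_1$ be the sum of $\gamma_1$ and a high power of $g$. The ring $S[T]/(\alpha_1)$ is semilocal. So we can change $\gamma_2$ modulo $I_1^2$ to obtain a lift $\alpha=(\alpha_1,\dots,\alpha_n)$ of the frame of $I_1$.

Add a multiple of the first coordinate to the last, in both $\alpha$ and $\gamma$, to make $\alpha_n\equiv1$ modulo $L^2$. The semilocal case of Lemma \ref{core} shows that $g^{2j}\omega$ lifts. Up to an elementary automorphism, this frame is $\omega$ with its last coordinate multiplied by $g^{2jn}$. Apply Lemma \ref{sq}.
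\end{proof}

\section{Reduction II: Graph ideals}

Ideals of a similar kind occur in the proofs of the smooth case \cite{BS98,BK}.

\begin{definition}
Let $L\subset R[T]$ be an ideal and $K=L\cap R$. We call $L$ a \emph{graph ideal} if $T$ has an inverse $\tau$ in $R[T]/L$, and $\tau^j\in R/K$ for all large $j$.
\end{definition}

\begin{lemma}\label{gp}
Let $R$ be affine of dimension at most $d$ over a field $k$. Let $P$ be a projective $R$-module of rank $r$, let $\phi\in P[T]^*$, and let $\fb\subset TR[T]$ be an ideal. Suppose that for every $\psi\in\fb P[T]^*$ the scheme $Z=V(\phi+\psi)\setminus V(\fb)$ is closed in $\A^1_R$. Let $L$ denote its ideal. We can choose $\psi$ so that:
\begin{enumerate}
\item $\dim Z\le d+1-r$, and $Z$ misses a given closed set of dimension less than $r$;
\item $L$ is a graph ideal away from a closed subset of $\Spec R$ of dimension at most $d+2-2r$. If this subset is finite, it can be taken inside the image of $Z$.
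\end{enumerate}
\end{lemma}
\begin{proof}
Let the $b_i$ generate $\fb$ and let the $\pi_j$ generate $P^*$. Take
\[\psi=\sum(\lambda_{ij}+\mu_{ij}T)\,b_i\pi_j\]
with general $\lambda_{ij},\mu_{ij}\in k$. Put $U=\A^1_R\setminus V(\fb)$. Vanishing of $\phi+\psi$ at a geometric point of $U$ imposes $r$ independent affine-linear conditions on $\lambda$. This proves (1). Vanishing on a subscheme of length two of a geometric fibre of $U\to\Spec R$ imposes $2r$ conditions on $(\lambda,\mu)$. These subschemes form a family of dimension at most $d+2$.

To control the points at infinity, embed $P^*$ as a summand of a free module. Let $\widetilde U$ be the closure of $U$ in the product of $\mathbb P^1_R$ and a projective space, under the map with homogeneous coordinates $[\phi:b_i:Tb_i]$. The equation $\phi+\psi=0$ extends to $\widetilde U$. The locus $\widetilde U_\infty$ where $T=\infty$ has dimension at most $d$, and the coordinates $b_i$ vanish on it. At a point of this locus, the equation is either impossible or imposes $r$ conditions on $\mu$ alone. So a point of $U\times_R\widetilde U_\infty$, a scheme of dimension at most $d+1$, imposes $2r$ conditions.

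Let $\overline Z$ be the closure of $Z$ in $\mathbb P^1_R$. By these counts, the points of $\Spec R$ over which the fibre of $\overline Z$ meets $Z$ and has length greater than one form a set of dimension at most $d+2-2r$. Remove its closure.

Since $Z$ is closed and misses $T=0$, we have $\overline Z=\Spec C$, where $C=(R/K)[\tau]$ is finite over $R$. The support of the cokernel of $R/K\to C$ consists of the points with fibre of length greater than one. These fibres miss $Z$. So a power of $\tau$ lies in the conductor of $R/K\subset C$, which proves (2).
\end{proof}

Fix a graph ideal $L$ over any ring $R$, and put $C=(R/K)[\tau]$. Choose $N\ge1$ with $\tau^NC\subset R/K$, and $s\in R$ lifting $\tau^N$. Then $R[T]/L=C_\tau=(R/K)_s$. For $f\in1+\tau TC[T]$ define
\[L_f=\ker\bigl(R[T]\to C_\tau[T]/(f)\bigr).\]
Since $f$ divides $1-(1-f)^{2N}$, the ideal $L_f$ is comaximal with $sT$. Also $(L_f)_s=(K_s,\tilde f)$ for any lift $\tilde f\in R_s[T]$ of $f$. Thus $L_{1-\tau T}=L$ and $\dim R[T]/L_f\le\dim R[T]/L$.

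Let $P=P'\oplus R$, and let $x:P'_s\to K_s$ map onto $K_s/K_s^2$. Then $\omega_f=(x,\tilde f)$ is a frame of $L_f$. Up to an elementary automorphism it does not depend on $\tilde f$. In the next two lemmas $P$ may have any rank.

\begin{lemma}\label{normal}
If $\rk P'>\dim R[T]/L$, then every frame $P[T]\sur L/L^2$ equals $\omega_{1-\tau T}$ for some $x$, up to an elementary automorphism.
\end{lemma}
\begin{proof}
The operator $-T\,\partial/\partial T$ induces a surjection $\partial:L/L^2\to R[T]/L$ sending $1-\tilde\tau T$ to $1$. Its kernel is the image of $K_s/K_s^2$. This module injects into $L/L^2$, as we see by substituting for $T$ the inverse of $\tilde\tau$ modulo $K_s^2$. By Bass's theorem we may assume $\partial\omega=\pi$. Then $\omega$ maps $P'_s$ onto $K_s/K_s^2$. One more elementary automorphism makes the last coordinate equal to $1-\tilde\tau T$.
\end{proof}

\begin{lemma}\label{deep}
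Let $c_0\in R$ be a unit in $(R/K)_s$. There is $M$ such that for every $f\in1+\tau^MTC[T]$, the frame $\omega_f$ has a lift $(h,F)$ with $F\equiv1$ modulo $sc_0$.
\end{lemma}
\begin{proof}
Write $x=x_0/s^j$ with $x_0:P'\to K$. By Nakayama's lemma, $(s^l-z)K\subset(x_0)$ for some $l$ and some $z\in K^2$. Fix $a>\max(j,l)$. For $M$ large, $f$ is the image of $1-s^ag$ with $g\in c_0TR[T]$. Put
\[h=s^{a-j}g\,x_0,\qquad F=1-(s^l-z)s^{a-l}g.\]
The elements $s$, $g$ and $s^l-z$ are units modulo $F$. Hence
\[(h,F)=(x_0,F)=(K,1-s^ag)=L_f.\]
Modulo $L_f^2$ we have $h\equiv x$ and $F\equiv1-s^ag$.
\end{proof}

\section{Reduction III: A local-global principle}

In the smooth case, the kernel in Lemma \ref{patch} is extended by Lindel's theorem. Here is the substitute we need. For rows of length $\dim R+1$ it is due to Rao \cite{Rao}; compare \cite{Ro} in positive characteristic.

\begin{proposition}\label{rows}
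Let $(R,\m)$ be a local ring of an affine algebra over a field of characteristic zero, with $\dim R\le2n-4$. Then every unimodular row of length $n$ over $R[T]$ is completable.
\end{proposition}
\begin{proof}
Let $\omega:A^{n-1}\sur I/I^2$ be a frame over any ring, and let $c$ be a unit modulo $I$. Choose a representative $h$ with residual $I'$. Choose $b$ congruent to $c$ modulo $I$ and to $1$ modulo $I'$. We claim that the $E_n(A)$-orbit $\langle I,\omega,c\rangle$ of the unimodular row $(h,b)$ does not depend on $h$.

Indeed, we can write $I=(h,z)$ with relations
\[z(1-z)=\sum h_iy_i,\qquad cc'=1+\nu z+\sum\mu_ih_i.\]
These two relations define a smooth $\Q$-algebra $B$. Any other representative differs from $h$ by quadratic forms in $h,z$. Treat their coefficients as variables over $B$. Over a smooth algebra, homotopic rows of length at least three are elementarily equivalent \cite[Theorem 2.1]{Fa}. The claim follows by specialization. The orbit is also unchanged when $\omega$ is altered by an elementary matrix.

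Now let $(w,c)$ be a unimodular row over $R[T]$, with $w$ of length $n-1$. After elementary transformations, $w\equiv(1,0,\dots,0)$ modulo $\m T$. Enlarging the ground field, we may regard $R$ as the localization at a maximal ideal of an affine algebra of dimension $\dim R$. Apply Lemma \ref{gp} to a suitable such algebra, with $r=n-1$ and $\fb=c\,\m TR[T]$. The exceptional set is finite and does not contain $\m$.

So we may assume that $L=(w)$ is a graph ideal of $R[T]$. It is comaximal with $\m$, whence $\dim R[T]/L\le n-3$. By Lemma \ref{normal} we may assume that $w$ lifts $\omega_{1-\tau T}$. Write $c=c_0/s^i$ modulo $L$, with $c_0\in R$.

Let $M$ be as in Lemma \ref{deep}, and put $m=(n-1)!$. Choose $p\in\Q[t]$ with $p(0)=p(1)=1$ and $(1-t)p^m\equiv1$ modulo $t^M$. Put $q=p(\tau T)^m$. The frame $\omega_{(1-\tau T)q}$ of $L\cap L_q$ has a lift $(h,F)$, with $sc_0$ a unit modulo $F$. By the claim, $(w,c)$ is equivalent to $(h,F,b)$, where $b\equiv c$ modulo $L$ and $b\equiv1$ modulo $L_q$.

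Let $v$ and $v'$ represent $s^i/c_0$ and its inverse modulo $F$. By Whitehead's lemma our row is equivalent to $(v'h_1,h_2,\dots,F,vb)$. Since $vb\equiv1$ modulo $L$, its orbit is $\langle L_q,\omega',v\rangle$, where
\[\omega'=\bigl(v'x_1,x_2,\dots,x_{n-2},(1-\tilde\tau T)\,p(\tilde\tau T)^m\bigr).\]
An elementary matrix moves the unit $1-\tilde\tau T$ to the first coordinate. The resulting frame has a representative whose last entry is an $m$-th power. Suslin's theorem \cite{Su} now shows that the row is completable.
\end{proof}

For the next two results, $S$ is admissible, $P=P''\oplus S^2$ has rank $n$, and $L\subset S[T]$ is a graph ideal with $\dim S[T]/L\le n-2$. Fix $x$ as in Section 4, and fix $M\ge2$ as in Lemma \ref{deep} with $c_0=1$. The multiplicative group
\[G=1+\tau T\,(C/\tau^MC)[T]\]
is a $\Q$-vector space, by means of the logarithm. Its use below is modelled on the action of Witt vectors on $NK_*$ \cite{We}.

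\begin{lemma}\label{group}
There is a subgroup $H\subset G$ with the following properties.
\begin{enumerate}
\item For $f\in1+\tau TC[T]$, the frame $\omega_{f^2}$ lifts if and only if the class of $f$ lies in $H$.
\item For $b\in S$, the frame $\omega_{1-b\tau T}$ lifts if and only if $(1-b\tau T)^{1/2}\in H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call $f$ \emph{good} if $\omega_{f^2}$ lifts. By Lemma \ref{deep}, elements with trivial class in $G$ are good. If $f,g$ are comaximal, then $\omega_{f^2g^2}$ induces $\omega_{f^2}$ and $\omega_{g^2}$, up to squares of units in the last coordinate. So Proposition \ref{sub} and Lemma \ref{sq} show that $g$ is good whenever $f$ and $fg$ are good.

Every class in $G$ has a representative comaximal with a given $f$, since $\tau^MT$ is a unit modulo $f$. Suppose that $f$ is good and that $f'$ has the same class. Choose $g$ in the inverse class, comaximal with $ff'$. Then $g$ is good, and therefore $f'$ is good. Thus goodness depends only on the class. The same rule shows that the good classes are closed under division. This proves (1).

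For (2), we first find $p\in\Q[t]$ such that $p(0)=1$, $(1-t)p^2\equiv1$ modulo $t^M$, and $1-t$ is the square of a unit modulo $p$. Choose $r\in\Q[w]$ congruent to $w^{-1}$ modulo $(w-1)^M$ and to $1$ modulo $(w+1)^M$. The odd part of $r$ is nonzero. After adding a general constant multiple of $(1-w^2)^M$, the polynomials $r(w)$ and $r(-w)$ are coprime. Define $p$ by $p(1-w^2)=r(w)r(-w)$. Then $\Q[t]/(p)\cong\Q[w]/(r)$, and $p$ has the required properties.

Substitute $t=b\tau T$. The frame $\omega_{(1-t)p^2}$ lifts by Lemma \ref{deep}. Square roots of units lift along nilpotent ideals, so this frame induces $\omega_{1-t}$ and $\omega_{p^2}$ up to squares. By subtraction, one of these lifts if and only if the other does. The class of $p$ is $(1-b\tau T)^{-1/2}$.
\end{proof}

\begin{proposition}\label{graphLG}
If $\omega_{1-\tau T}$ lifts over $S_\m[T]$ for every maximal ideal $\m$ of $S$, then it lifts.
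\end{proposition}
\begin{proof}
Given $\m$, there is a lift $\theta$ over $S_t[T]$ for some $t\notin\m$. We may assume $\theta(0)=\pi$, because $L$ and $T$ are comaximal. For $a$ large and $b\in t^aS$, the form $\theta(bT)$ comes from a form over $S[T]$ congruent to $\pi$ modulo $t$. Its image and $L_{1-b\tau T}$ are both comaximal with $t$, and they agree after inverting $t$. So it lifts $\omega_{1-b\tau T}$.

By Lemma \ref{group}, the group $\log H$ contains
\[\sum_{1\le j<M}q^jb^j(\tau T)^j/2j\qquad(q\in\Q,\ b\in t^aS).\]
The vectors $(q,q^2,\dots,q^{M-1})$ generate $\Q^{M-1}$ as a group. Indeed, the subgroup they generate contains a nonzero multiple of each basis vector, by the Vandermonde determinant, and it is a subring. Hence $\log H\supset\Q\,b^j(\tau T)^j$ for each $j$.

A $\Q$-algebra is spanned by its $j$-th powers. Therefore $\log H\supset t^{aj}S(\tau T)^j$. As $\m$ varies, the elements $t^{aj}$ generate the unit ideal. So $\log H\supset S(\tau T)^j$ for all $j$, and $(1-\tau T)^{1/2}\in H$.
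\end{proof}

\begin{theorem}\label{LG}
Let $R$ be affine of dimension at most $2n-3$ over a field of characteristic zero. Let $I\subset R[T]$ satisfy $\dim R[T]/I\le n-2$. Let $P$ be projective of rank $n$ over $R$, and let $\bar\phi:P[T]\sur I/I^2T$. Suppose that the induced frame $P[T]\sur I/I^2$ lifts over $R_\m[T]$ for every maximal ideal $\m\supset I\cap R$. Then $\bar\phi$ lifts to a surjection onto $I$.
\end{theorem}
\begin{proof}
Put $J=I\cap R$. Then $\dim R/J\le n-2$, so $S=R_{1+J}$ is admissible. Apply Lemma \ref{gp} with $\fb=I^2T$. We obtain a map inducing $\bar\phi$,
\begin{equation}\label{link}
\phi:P[T]\sur I\cap L,
\end{equation}
where $L$ is a graph ideal, $L+J[T]=R[T]$ and $\dim R[T]/L\le n-2$.

Over each $S_\m[T]$, Proposition \ref{sub} shows that the frame of $L$ lifts. By Lemma \ref{normal} and Proposition \ref{graphLG}, it lifts over $S[T]$. The second part of Proposition \ref{sub} then lifts $\bar\phi$ over $S[T]$. Hence there is a lift $\theta$ over $R_{1+s}[T]$ for some $s\in J$.

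The ring $R_{s(1+sR)}$ has dimension at most $2n-4$. By Proposition \ref{rows} and Quillen's patching theorem, $\ker\theta$ is extended from this ring. Replacing $s$ by a suitable multiple, we may assume that $\ker\theta$ is extended from $R_{s(1+s)}$. Lemma \ref{patch} finishes the proof, since $sTI\subset I^2T$.
\end{proof}

\section{Comparison with the smooth case}

In this section frames have source $A^n$. Let $x=(x_1,\dots,x_n)$ represent a frame of $I$. The Koszul complex of $x$ splits into perfect complexes supported on $V(I)$ and on $V(I')$. Let $\kappa(I)\in K_0(A)$ be the class of the first. It does not depend on $x$, because two representatives differ by a matrix which is invertible near $V(I)$. We have $\kappa(I')=-\kappa(I)$. In particular, $\kappa(I)=0$ if the frame lifts.

Following Boraty\'nski \cite{Bo}, we consider
\[I^{(m)}=(x_1,\dots,x_{n-1})+I^m,\quad\text{framed by }(x_1,\dots,x_{n-1},x_n^m).\]
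This framed ideal depends only on $x$ modulo $I^{2m}$.

\begin{theorem}\label{mult}
There is an even integer $m>0$, depending only on $n$, with the following property. Let $A$ be affine of dimension at most $2n-3$ over a field $F$ of characteristic zero. Let $x$ represent a frame of $I$, where $\dim A/I\le n-3$ and $\kappa(I)=0$. Then the frame of $I^{(m)}$ lifts.
\end{theorem}

As in \cite{AF}, we use the quadric
\[Q=\Spec\Q[x,y,z]\big/\Bigl(\sum_{i=1}^nx_iy_i-z(1-z)\Bigr)\]
and its subvariety $Z=V(x,z)$. A point $v\in Q(A)$ gives the ideal $(x,z)$, framed by $x$, and every framed ideal arises in this way. Its class $\kappa$ is $v^*[\mathcal O_Z]$. We need four facts from motivic homotopy theory over $\Q$.

\begin{enumerate}
\item[(a)] The map $Q\to Q/(Q\setminus Z)\to\A^n/(\A^n\setminus0)=S^{2n,n}$ defined by $x$ is an $\A^1$-equivalence \cite{ADF}. In particular $\operatorname{ch}[\mathcal O_Z]=[Z]$, and the Adams operations satisfy $\psi^j[\mathcal O_Z]=j^n[\mathcal O_Z]$.
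\item[(b)] For $Y$ smooth and affine, every $\A^1$-homotopy class $Y\to Q$ contains a morphism. Two morphisms in one class are joined by a chain of morphisms $Y\times\A^1\to Q$ \cite[Theorem 4.2.2]{AHW}.
\item[(c)] The fibre of $S^{2n,n}\to\Omega^\infty_{\mathbb P^1}\Sigma^\infty_{\mathbb P^1}S^{2n,n}$ is $(2n-2)$-connected. This is the $\mathbb P^1$-Freudenthal theorem \cite{ABH}.
\item[(d)] The rational sphere spectrum is the sum of the rational motivic cohomology spectrum and a summand killed by the hyperbolic form $\mathsf h=1+\langle-1\rangle$ \cite[Section 16.2]{CD}.
\end{enumerate}

\begin{lemma}\label{open}
Let $B$ be a smooth $\Q$-variety. A stably trivial map $B\to Q$ is null-homotopic outside a closed subset of codimension at least $2n-1$. A stable map $B_+\to S^{2n,n}$ comes from an unstable map outside such a subset.
\end{lemma}
\begin{proof}
Use the Moore--Postnikov tower of the map in (c). The finitely many obstructions lie in groups $H^i(-,\mathbf M)$ with $i\ge2n-1$ and $\mathbf M$ strictly $\A^1$-invariant. By the Gersten resolution \cite{Mo}, each vanishes outside a closed subset of codimension $i$. Remove these subsets in turn.
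\end{proof}

Put $D=2n-3$ and $X=\Spec A$. Call a morphism $f:X\to Y$ to an irreducible $\Q$-variety \emph{generic} if
\[\dim f^{-1}(W)\le D-\operatorname{codim}W\]
for every closed $W\subset Y$.

\begin{lemma}\label{gen}
Let $f:X\to Y$ be generic, and let $Y'\to Y$ be a smooth morphism of irreducible $\Q$-varieties. Let $\Lambda$ be open in an affine space, and let $X\times\Lambda\to X\times_YY'$ be a smooth $X$-morphism. Then the induced morphism $X_{F(\Lambda)}\to Y'$ is generic.
\end{lemma}
\begin{proof}
Let $W\subset Y'$ have codimension $c$. Stratify its image in $Y$ by the dimension of the fibres of $W$. This shows that its inverse image in $X\times_YY'$ has dimension at most $D+\dim(Y'/Y)-c$. So its inverse image in $X\times\Lambda$ has dimension at most $D+\dim\Lambda-c$. Pass to the generic fibre over $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mult}]
\emph{Step 1: the universal variety.} Choose a vector bundle $\xi$ of rank $2n$ on $Q$ with $[\xi]=2n+[\mathcal O_Z]$. Let $v:B\to Q$ be its bundle of bases. Then $v^*[Z]=0$ in $CH^n(B)_\Q$. By (d), $\mathsf h$ times the stable class of $v$ is torsion.

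Let $\Psi_m:Q\to Q$ be a morphism giving the framed ideal $(x,z)^{(m)}$. Under (a) it corresponds to $x_n\mapsto x_n^m$, which has degree $(m/2)\mathsf h$ for even $m$. Fix an even $m$ for which $\Psi_mv$ is stably trivial. By Lemma \ref{open}, $\Psi_mv$ is null-homotopic on an open $U\subset B$ whose complement has codimension greater than $D$.

Let $Y\to U$ be a Jouanolou torsor, so that $Y$ is smooth and affine. By (b), there are framed ideals $I_0,\dots,I_r$ on $Y$, and framed ideals $\cI_j$ on $Y\times\A^1$ joining $I_{j-1}$ to $I_j$. Here $I_0=(1)$, and $I_r$ is given by $\Psi_mv$.

\emph{Step 2: local lifts on $Y$.} By Lemma \ref{res}, choose representatives $h_j$ for the $I_j$ with residuals $I_j'$ of height at least $n$, and with $I_0'=(1)$. Choose a representative for $\cI_j$ with values $h_{j-1}$ and $h_j$ at $T=0$ and $T=1$. By Lemma \ref{res} with $c=T(1-T)$, we may assume that its residual $\cI_j'$ has height at least $n$. The framed ideal $\cI_j'$ joins $I_{j-1}'$ to $I_j'$.

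Let $\eta\in Y$ have codimension at most $D$. Every frame over a local ring lifts. So by Lemma \ref{res}(2) and the smooth case of Nori's question \cite[Theorem 4.13]{BK}, the frame of $\cI_j'$ lifts over $\mathcal O_{Y,\eta}[T]$. Hence all these frames lift Zariski locally on $Y$, outside a closed subset $W$ of codimension greater than $D$.

\emph{Step 3: a generic map to $Y$.} We may replace $F$ by a finitely generated purely transcendental extension, since a lift over the extension specializes to a lift over $F$. Add to each $x_i$ a linear combination of generators of $I^{2m}$ with indeterminate coefficients. Then $x:X\to\A^n$ is generic. Off $V(I)$ this holds because the coefficients move $x$ freely, and on $V(I)$ because $\dim V(I)\le D-n$.

Extend $x$ to a point $(x,y,z)\in Q(A)$ giving $I$. For a skew-symmetric matrix $\Sigma$ and a vector $\mu$, consider
\[\bigl(x,\ y+\Sigma x+(1-2z-\mu\cdot x)\mu,\ z+\mu\cdot x\bigr).\]
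This is again a point of $Q$, with the same framed ideal. As a function of $(\Sigma,\mu)$, it is a smooth map to the fibre of the smooth morphism $Q\to\A^n$. By Lemma \ref{gen}, we may assume that $X\to Q$ is generic.

The pullback of $\xi$ is stably free because $\kappa(I)=0$. It is free because its rank exceeds $\dim A$. Lemma \ref{gen}, with $\Lambda=GL_{2n}$, gives a generic lift $X\to B$, which must land in $U$. The torsor $Y\to U$ becomes trivial over the affine scheme $X$. One more application of the lemma gives a generic map $X\to Y$, and this map avoids $W$.

\emph{Step 4: conclusion.} The pullback of $\cI_j'$ to $A[T]$ defines a scheme of dimension at most $D+1-n=n-2$. Its frame lifts locally on $X$. By Lemma \ref{res}(2), Theorem \ref{LG} and induction on $j$, the frame of $I_j'A$ lifts for every $j$. Since $I_rA=I^{(m)}$ has residual $I_r'A$, Proposition \ref{sub} completes the proof.
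\end{proof}

\section{Removing smoothness: The exact condition}

For a $\Q$-algebra $R$, the group $NK_0(R)=\ker(K_0(R[T])\to K_0(R))$ is a $\Q$-vector space \cite{We}. Let $NK_0^{(n)}(R)$ be the subspace on which $\psi^j=j^n$. For $n\ge2$, \cite[Theorem 0.1]{CHWW} gives
\begin{equation}\label{nk}
NK_0^{(n)}(R)\cong H^{n-1}_{\cdh}(R,\Omega^{n-1}_{/\Q})\otimes_\Q T\Q[T].
\end{equation}
By \cite{Vo}, $NK_0(R_t)$ is the direct limit of $NK_0(R)$ under $T\mapsto tT$, and $NK_0(R)$ injects into $\prod_\m NK_0(R_\m)$. So the group \eqref{nk} vanishes for $R$ if and only if it vanishes for every $R_\m$.

The following theorem gives one half of Theorem \ref{main}. For extended modules in characteristic zero, it contains the theorem of Banerjee and Das quoted in the introduction.

\begin{theorem}\label{suff}
Let $R$ be affine of dimension $d\le2n-3$ over a field $k$ of characteristic zero, and let $I\subset R[T]$ have height at least $n$. Suppose that $H^{n-1}_{\cdh}(R_\m,\Omega^{n-1}_{/\Q})=0$ for all maximal ideals $\m\supset I\cap R$. Then, for any projective $R$-module $P$ of rank $n$, every surjection $P[T]\sur I/I^2T$ lifts to a surjection onto $I$.
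\end{theorem}
\begin{proof}
Choose $\phi$ and $L$ as in \eqref{link}, and let $\m\supset I\cap R$ be maximal. By Theorem \ref{LG} and Proposition \ref{sub}, it suffices to lift the frame of $L$ over $R_\m[T]$. By Lemma \ref{normal}, we may take this frame to be $\omega_{1-\tau T}$.

Let $m$ be as in Theorem \ref{mult}, and let $G,H$ be as in Lemma \ref{group} for $S=R_\m$. Choose $q\in1+\tau T\,\Q[\tau T]$ with $q^m=1-\tau T$ in $G$. The ideal $L_q$ is comaximal with $T$. By (a), its class $\kappa(L_q)$ lies in $NK_0^{(n)}(R_\m)$, which is zero by \eqref{nk}. So for some $t\notin\m$, the frame $\omega_q$ is defined over $R_t[T]$ and $\kappa(L_q)=0$ there.

Put $A=R_t\otimes_kk(T)$. This is an affine $k(T)$-algebra of dimension at most $2n-3$, and $\dim A/L_qA\le n-3$. Take a representative congruent to $(x,\tilde q)$ modulo $L_q^{2m}$. Then $L_q^{(m)}=L_{q^m}$, with frame $\omega_{q^m}$. By Theorem \ref{mult}, this frame lifts over $A$.

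Like $L$, the ideal $L_{q^m}$ is comaximal with $\m$. So Proposition \ref{monic} lifts $\omega_{q^m}$ over $R_\m[T]$. By Lemma \ref{group}(1), the element $(1-\tau T)^{1/2}=q^{m/2}$ lies in $H$. By Lemma \ref{group}(2), the frame $\omega_{1-\tau T}$ lifts.
\end{proof}

\begin{theorem}\label{nec}
Let $R$ be affine of dimension $d\le2n-3$ over a field of characteristic zero, with $H^{n-1}_{\cdh}(R,\Omega^{n-1}_{/\Q})\ne0$. Then there is an ideal $I\subset R[T]$ of height $n$, comaximal with $T$, which has a frame with free source and satisfies $\kappa(I)\ne0$. In particular, $R$ does not have the lifting property in rank $n$.
\end{theorem}
\begin{proof}
By \eqref{nk}, there are $\alpha\in NK_0^{(n)}(R)$ and a maximal ideal $\m$ with $\alpha_\m\ne0$. Write $\alpha=f^*[\mathcal E]-\rk\mathcal E$, where $f$ maps $\Spec R[T]$ to a Grassmannian over $\Q$ and $\mathcal E$ is the tautological bundle.

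By (d), a positive multiple $c\cdot\operatorname{ch}_n(\mathcal E)$ comes from a stable map to $S^{2n,n}$. By Lemma \ref{open}, that map is unstably defined on an open set $U$ whose complement has codimension at least $2n-1$. By (b), it is represented by a morphism $w:Y\to Q$ on a Jouanolou torsor $Y\to U$. Comparing Chern characters, we see that $w^*[\mathcal O_Z]$ is $c$ times the weight $n$ component of $[\mathcal E]$ in $K_0(Y)_\Q$.

Since $\dim R[T]\le2n-2$, a general translate of $f$ lands in $U$, by Kleiman's theorem. It then lifts to $Y$. We obtain a framed ideal $I_1\subset R[T]$ with $\kappa(I_1)=c\alpha$ in $K_0(R[T])_\Q$.

Over $R_\m$ its frame lifts at $T=0$. By Lemma \ref{res}, it has a residual $L\subset R_\m[T]$ of height at least $n$, comaximal with $T$. Moreover $\kappa(L)\ne0$. Spread $L$ and its frame to $R_t[T]$, with $t\notin\m$. For $a$ large, the contraction $I\subset R[T]$ of $L(t^aT)$ is comaximal with $tT$. So $I$ inherits a frame, has height $n$, and satisfies $\kappa(I)\ne0$. By Lemma \ref{res}(2), the frame comes from a surjection onto $I/I^2T$, and this surjection cannot lift.
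\end{proof}

Theorems \ref{suff} and \ref{nec} together prove Theorem \ref{main}.

For forms relative to $k$, the group $H^q_{\cdh}(R,\Omega^p_{/k})$ is the module of sections of $\mathcal H^q(\underline\Omega^p)$, where $\underline\Omega^p$ is the $p$-th Du Bois complex of $\Spec R$. The Steenbrink vanishing theorem \cite{GNPP}, \cite[Chapter 7]{PS} states that
\begin{equation}\label{st}
\mathcal H^q(\underline\Omega^p)=0\qquad\text{for }p+q>\dim R.
\end{equation}

\begin{proof}[Proof of Theorem \ref{trdeg}]
(1) The ring $R$ is the union of its finitely generated $\Q$-subalgebras $R'$. Each has dimension at most $d+e<2(n-1)$. By \eqref{nk} and \eqref{st}, $NK_0^{(n)}(R')=0$. Passing to the limit gives $NK_0^{(n)}(R)=0$, and Theorem \ref{main} applies.

(2) Put $q=n-1$, $p=d-n+1$ and $j=2n-2-d$. Then $p\ge1$, $1\le j\le e$ and $p+j=n-1$. Let $V$ be a product of $d-1$ smooth projective curves of genus two over $\Q$, and let $\mathcal L$ be its canonical bundle. The K\"unneth formula gives $H^q(V,\Omega^{p-1}\otimes\mathcal L)\ne0$.

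Let $R_0$ be the section ring of $\mathcal L$. The total space $\widetilde X$ of $\mathcal L^{-1}$ resolves $\Spec R_0$, with exceptional divisor $V$. The part of $H^q(\widetilde X,\Omega^p)$ of degree one surjects onto $H^q(V,\Omega^{p-1}\otimes\mathcal L)$, by Nakano's vanishing theorem. It restricts to zero in $H^q(V,\Omega^p)$. The Mayer--Vietoris sequence of the resolution therefore shows that $H^q_{\cdh}(R_0,\Omega^p_{/\Q})\ne0$.

For $R=R_0\otimes_\Q k$, the group $H^{n-1}_{\cdh}(R,\Omega^{n-1}_{/\Q})$ has the nonzero summand $\Omega^j_{k/\Q}\otimes_\Q H^q_{\cdh}(R_0,\Omega^p_{/\Q})$. Apply Theorem \ref{main}.
\end{proof}

For $d=n=3$, the same proof works with a smooth quintic surface in place of $V$. This gives the example in the introduction.

\begin{proof}[Proof of Theorem \ref{dubois}]
On a smooth $k$-scheme, $\Omega^{n-1}_{/\Q}$ has a natural filtration with quotients $\Omega^{n-1-p}_{k/\Q}\otimes_k\Omega^p_{/k}$. By \eqref{st}, it suffices to show that $\mathcal H^{n-1}(\underline\Omega^p)=0$ for $p\le d-n+1$. We may check this over $\mathbb C$. For quotient and toric singularities, all the higher cohomology sheaves of $\underline\Omega^p$ vanish \cite{DB,GNPP}.

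Now let $n=d$, so that only $p=0,1$ occur. The case $p=0$ follows from the definition of Du Bois singularities. The analytic sheaves $E_1^{p,q}=\mathcal H^q(\underline\Omega^p)$ form a spectral sequence converging to the constant sheaf. By \eqref{st}, no nonzero differential leaves $E^{1,d-1}$. Hence $E_1^{1,d-1}$ is a quotient of $E_1^{0,d-1}=0$. Rational and log canonical singularities are Du Bois \cite{Ko,KK}.
\end{proof}

\section{Applications}

\begin{proof}[Proof of Theorem \ref{cones}]
Let $R_+$ be the irrelevant ideal. Choose a representative of the given frame whose residual is comaximal with $R_+$. By Lemma \ref{res}, we may also assume that the residual $I'$ has height at least $n$.

Define $\sigma:R\to R[T]$ by $\sigma(r)=rT^i$ for $r\in R_i$. The framed ideal $\sigma(I')R[T]$ is comaximal with $T$. It has height at least $n$, because $\sigma$ extends to an automorphism of $R[T,T^{-1}]$. By Lemma \ref{res}(2) and Theorem \ref{trdeg}, its frame lifts. Putting $T=1$ lifts the frame of $I'$. Now apply Proposition \ref{sub}.
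\end{proof}

The next two theorems remove the smoothness hypotheses from applications in \cite[Section 4]{BD}. The deductions from the lifting property follow that paper. In both, $R$ is affine of dimension $d\ge3$ over a field of characteristic zero.

\begin{theorem}\label{euler}
The canonical map of Euler class groups $E^d(R)\to E^d(R[T])$ is an isomorphism if and only if $H^{d-1}_{\cdh}(R,\Omega^{d-1}_{/\Q})=0$.
\end{theorem}
\begin{proof}
The map is always injective \cite{Das}. Suppose that the cohomology group vanishes, and let $(I,\omega)$ be a generator of $E^d(R[T])$. After translating $T$, we may assume that $I(0)$ has height at least $d$ \cite[Lemma 3.3]{BS98}. Choose a residual $K$ of $I(0)$, of height at least $d$ and comaximal with $I\cap R$. The frame of $I\cap K[T]$ lifts at $T=0$, so it lifts by Theorem \ref{main}. Thus $(I,\omega)$ is the negative of the class of $K[T]$, and lies in the image.

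If the group does not vanish, take $I$ as in Theorem \ref{nec}. The homomorphism $\kappa:E^d(R[T])\to K_0(R[T])$ sends the image of $E^d(R)$ into $K_0(R)$. It sends the class of $I$ to a nonzero element of $NK_0(R)$.
\end{proof}

\begin{theorem}\label{split}
Suppose that $H^{d-1}_{\cdh}(R,\Omega^{d-1}_{/\Q})=0$. Let $P$ be a projective $R[T]$-module of rank $d$ with trivial determinant. Then $P$ has a unimodular element if and only if $P/TP$ has one.
\end{theorem}
\begin{proof}
Suppose that $P/TP$ has one. By Lemma \ref{EE}, there is $\alpha\in P^*$ such that $I=(\alpha)$ has height at least $d$ and $I(0)=R$. As $\dim R[T]/I\le1$, the module $P/IP$ has a basis compatible with a trivialization of $\det P$. The resulting frame of $I$ lifts, by Theorem \ref{main}. By \cite[Corollary 3.4]{BS00}, $P$ has a unimodular element after inverting the monic polynomials. By \cite{BS01}, it has one over $R[T]$. The converse is clear.
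\end{proof}

\begin{remark}
The cohomological condition in Theorems \ref{euler} and \ref{split} holds for every affine algebra over a number field or over $\overline{\Q}$. It also holds for Du Bois singularities over any field of characteristic zero.
\end{remark}

\end{document}
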